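# Condensation in Sub-Optimal Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sub-Optimal Transport (SOT) model is a Gibbs ensemble of weighted bipartite graphs with prescribed strengths, in which a coupling $\beta$ favours cheap edges. Its existing mean-field theory is heuristic, is limited to fixed $\beta$ and nearly equal multipliers, and predicts a smooth dense-to-sparse crossover. We give a rigorous theory that allows heterogeneous strengths and arbitrary growth of $\beta$ with the size $N$. The weights split into a diffuse fluid and a sparse condensate, and the condensate is the optimal transport plan for the strength that the fluid cannot absorb. For equal strengths, the mass share of the maximum spanning tree is asymptotically $(1-\beta_c/\beta)_+$. If the cost density vanishes as a power at zero, $\beta_c$ is finite and the free energy is not analytic there. For uniform costs and unit mean weight, $\beta_c\sim\ln N$.

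***Keywords:*** statistical mechanics, optimal transport, condensation, random assignment

## 1 Introduction

An optimization problem with random costs can be treated as a disordered system. For the assignment problem, Mézard and Parisi predicted the ground-state energy [1]. Aldous proved their formula and showed that every nearly optimal assignment is close to the optimal one [2]. Later work includes uniqueness of optimal matchings on random trees [3] and the positive-temperature free energy of random assignment [4].

Transport problems replace permutations by continuous weights. Buffa et al. introduced the SOT model and observed numerically that its graphs become sparse as $\beta$ grows, using the mass share of the maximum spanning tree as order parameter [5]. Piombo, Buffa, Mazzilli and Patelli then proposed a mean-field theory [6]. Guided by numerical evidence, they expand around equal multipliers and reduce the model to one global constraint. The resulting free energy is analytic for uniform costs, and they conclude that the change is a crossover. Their theory does not compute the order parameter or identify the sparse structure.

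Rigorous work on matrices with given margins uses the maximum-entropy method of Barvinok and Hartigan [7, 8]. Lyu and Mukherjee developed it for tame margins, where the mean entries stay bounded [9], which excludes the sparse phase. Condensation under one global constraint is classical [10, 11], and condensation caused by a few large margins was studied in [12, 13]. In the SOT model mass is conserved at every node, so a condensate has to be routed through the whole graph.

In this work we determine that condensate. Theorem 1 gives the free energy. It proves the formula of [6] for equal strengths and uniform costs, and shows where the reduction to one constraint fails. Theorem 2, the main result, identifies the heavy edges and their weights at every coupling. Its proof combines a comparison of ensembles that needs no tameness with a version of Aldous's uniqueness theorem for general transport problems.

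## 2 The SOT model and the relation between its two ensembles

There are $N$ rows $i$ and $M$ columns $\alpha$, with edges $e=(i,\alpha)$. Fix $A\ge1$ and $\beta_0>0$. We assume
$$A^{-1}\le M/N\le A,\qquad 0<s_i,\sigma_\alpha\le AN,\qquad \sum_i s_i=\sum_\alpha\sigma_\alpha=\bar W=NM\bar\omega,\qquad \beta\ge\beta_0 .$$
The strengths and $\beta$ are deterministic and may depend on $N$. The costs $C_e\in[0,1]$ are independent, with a fixed density satisfying
$$\rho(c)\sim\rho_0c^\eta\quad(c\downarrow0),\qquad \rho_0>0,\ \eta\ge0 .$$
The cheapest edges at a node have costs of order $\epsilon=N^{-1/(1+\eta)}\ge 1/N$.

The *hard ensemble* has partition function
$$Z=\int_{W\ge0}\mathcal DW\,e^{-\beta\sum_eC_eW_e}\prod_i\delta\Big(\sum_\alpha W_{i\alpha}-s_i\Big)\prod_{\alpha<M}\delta\Big(\sum_iW_{i\alpha}-\sigma_\alpha\Big).$$
One redundant constraint is omitted, leaving $n=N+M-1$. We write $\langle\cdot\rangle$ for its average at fixed costs.

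Let $z$ maximize $\sum_e(\ln z_e-\beta C_ez_e)$ among positive matrices with margins $(s,\sigma)$. Then
$$z_{i\alpha}=\frac1{\beta(C_{i\alpha}-u_i-v_\alpha)}\tag{1}$$
for some potentials $(u,v)$. The *soft ensemble* of [5] has independent exponential weights with means $z_e$. We call potentials *feasible* if $u_i+v_\alpha\le C_{i\alpha}$ on all edges. A *shift* adds a constant to $u$ and subtracts it from $v$.

Besides the entrywise norm $\|X\|_1$, we use
$$\|X\|_{\rm m}=\sum_i\Big|\sum_\alpha X_{i\alpha}\Big|+\sum_\alpha\Big|\sum_iX_{i\alpha}\Big| .$$
For random quantities, $o(\cdot)$ and $O(\cdot)$ hold in probability as $N\to\infty$. "Whp" means with probability tending to one.

**Lemma 1.** *For all $t_e\in[-1,1)$,*
$$\Big\langle\exp\sum_e t_eW_e/z_e\Big\rangle\le(2\mathrm e)^n\prod_e(1-t_e)^{-1}.$$

*Proof.* By (1), $\sum_e W_e/z_e$ and $\beta\sum_e C_eW_e$ differ by a constant when the margins are fixed. The hard ensemble is therefore the soft one conditioned on its margins, as in [8].

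Let $b\in\mathbb R^n$ list the prescribed margins. Let $f_h$ be the density of these $n$ margins when the weights are independent exponentials with means $h_ez_e$. For $h_e=(1-t_e)^{-1}\ge\frac12$, the left side equals $f_h(b)f_1(b)^{-1}\prod_eh_e$.

An exponential variable of mean $h\ge\frac12$ is the sum of one of mean $\frac12$ and an independent variable. The latter is zero with probability $1/(2h)$, and otherwise exponential of mean $h$. Hence $f_h$ is a mixture of translates of $f_{1/2}$, and
$$\sup f_h\le\sup f_{1/2}=2^n\sup f_1.$$
Finally, $f_1$ is log-concave with mean $b$. Fradelizi's inequality [14] states that such a density on $\mathbb R^n$ satisfies $\sup f_1\le \mathrm e^nf_1(b)$. ∎

**Lemma 2.** *Let the edge set $S$ depend only on the costs. Then*
$$\Big\langle\sum_{e\in S}W_e/z_e\Big\rangle\le2|S|+4n.\tag2$$
*If $z_e\le\zeta N$ on $S$, where $\zeta\le1$, then*
$$\big\langle\|(W-z)1_S\|_{\rm m}\big\rangle+\Big\langle\sum_{e\in S}(W_e-\sqrt\zeta N)_+\Big\rangle=O(\sqrt\zeta N^2).\tag3$$

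*Proof.* Each bound follows from Lemma 1 and Jensen's inequality, with $t_e=0$ outside $S$. For (2), take $t_e=\frac12$.

For the first term of (3), take $t_e=\pm z_e/(2\sqrt\zeta N)$, with one sign per row. Then $|t_e|\le\frac12$, so
$$\sum_e[-\ln(1-t_e)-t_e]\le\sum_et_e^2\le\bar W/(4N)=O(N).$$
Summing over the $2^N$ choices of signs bounds the row part of the norm. Columns are treated in the same way.

For the second term, put $k_e=\sqrt\zeta N/z_e$. Use $t_e=\frac12$ on each subset of $S$, and sum over subsets:
$$\Big\langle\exp\tfrac12\sum_{e\in S}(W_e/z_e-k_e)_+\Big\rangle\le(2\mathrm e)^n\prod_{e\in S}(1+2\mathrm e^{-k_e/2})\le(2\mathrm e)^n\exp\sum_{e\in S}\frac4{k_e}.$$
The right side is $\exp O(N/\sqrt\zeta)$. Apply Jensen's inequality and multiply by $\max_Sz_e\le\zeta N$. ∎

Both bounds hold trivially with $W$ replaced by $z$.

## 3 Mean-field analysis

Define
$$\Lambda(\theta)=\int_0^1\rho(c)\ln(c+\theta)\,dc,\qquad G(\theta)=\Lambda'(\theta)=\int_0^1\frac{\rho(c)}{c+\theta}\,dc,\qquad G(\infty)=0.$$

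### 3.1 Total mass conservation

With one global constraint, the saddle-point expression for the free energy is
$$F(\beta)=\min_{\theta\ge0}\,[\beta\bar\omega\theta-\Lambda(\theta)]-\ln\beta.\tag4$$
An interior minimizer solves $G(\theta)=\beta\bar\omega$, which is the equation of [6].

If $\eta=0$, then $G(\theta)\sim\rho_0\ln(1/\theta)$ as $\theta\downarrow0$, and a solution always exists. For uniform costs it is $\theta=(\mathrm e^{\beta\bar\omega}-1)^{-1}$, and
$$F=1+\ln(1-\mathrm e^{-\beta\bar\omega})-\ln\beta .$$
This is the formula of [6], up to an additive constant.

If $\eta>0$, then $G(0)<\infty$, and there is no solution beyond
$$\beta_c=\frac1{\bar\omega}\int_0^1\frac{\rho(c)}c\,dc.\tag5$$
The function $F+\ln\beta$ equals $-\Lambda(0)$ for $\beta\ge\beta_c$ and is strictly smaller for $\beta<\beta_c$. So $F$ is not analytic at $\beta_c$. For $\rho(c)=(1+\eta)c^\eta$ we have $\beta_c\bar\omega=1+1/\eta$.

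### 3.2 Full model

For $\lambda_i,\mu_\alpha\ge0$, let
$$\Phi(\lambda,\mu)=\beta\sum_is_i\lambda_i+\beta\sum_\alpha\sigma_\alpha\mu_\alpha-\sum_{i,\alpha}\Lambda(\epsilon+\lambda_i+\mu_\alpha).$$
This deterministic function is convex and coercive. Put $g_{i\alpha}=\beta^{-1}G(\epsilon+\lambda_i+\mu_\alpha)$. At a minimizer,
$$\sum_\alpha g_{i\alpha}+r_i=s_i,\qquad\sum_ig_{i\alpha}+q_\alpha=\sigma_\alpha,\tag6$$
$$r_i,q_\alpha\ge0,\qquad r_i\lambda_i=q_\alpha\mu_\alpha=0.\tag7$$
We call $g$ the *fluid* and $(r,q)$ the *residual strengths*. Note that $\sum r_i=\sum q_\alpha$. Since $G$ is decreasing,
$$r_i=(s_i-s_*)_+,\qquad s_*=\beta^{-1}\sum_\alpha G(\epsilon+\mu_\alpha),$$
and similarly for columns. The fluid absorbs strength up to a common threshold in each layer.

The next lemma shows that $(r,q)$ is unique and stable, uniformly in $\beta$.

**Lemma 3.** *Let $\lambda'_i,\mu'_\alpha\in[0,\infty]$ and $(r',q')$ satisfy (7), with $0\cdot\infty=0$. Suppose they satisfy (6) up to errors whose absolute values sum to $\mathcal E$. Then $\|r-r'\|_1+\|q-q'\|_1\le8\mathcal E$.*

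*Proof.* Put $\Delta=g-g'$, $I=\{i:\lambda_i>\lambda_i'\}$ and $J=\{\alpha:\mu_\alpha<\mu'_\alpha\}$. Evaluation on a set will denote summation over it. We have $r=0$ on $I$ and $q'=0$ on $J$. Also $\Delta\le0$ on $I\times J^c$ and $\Delta\ge0$ on $I^c\times J$.

Subtracting the column equations in $J$ from the row equations in $I$ gives
$$r'(I)+q(J)+\Delta(I^c\times J)-\Delta(I\times J^c)\le\mathcal E,$$
and all four terms are nonnegative.

If $i\notin I$ and $r_i'>r_i$, then $\lambda_i=\lambda_i'=0$, so $\Delta_{i\alpha}\le0$ for $\alpha\notin J$. Thus $r'_i-r_i$ is at most $\Delta(\{i\}\times J)$ plus the absolute error in row $i$. It follows that $\sum_i(r_i'-r_i)_+\le2\mathcal E$. Now exchange primed with unprimed variables, and rows with columns. ∎

**Theorem 1.** *Fix $\beta$, and assume also that $s_i,\sigma_\alpha\ge N/A$. Then*
$$\ln Z=\min_{\lambda,\mu\ge0}\Phi(\lambda,\mu)-NM\ln\beta+o(N^2).$$
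*For equal strengths, $s_i=M\bar\omega$ and $\sigma_\alpha=N\bar\omega$ with $\bar\omega$ fixed, $(NM)^{-1}\ln Z$ converges in probability to (4).*

The proof is in Appendix B. For $\eta>0$, the full model thus has a true phase transition at (5).

Equal strengths matter here. Suppose that $\bar\omega$ is fixed and the minimizer $\theta$ in (4) is positive. Start from $\lambda_i=\theta$, $\mu_\alpha=0$, and move $\lambda_i$ by $-t\operatorname{sign}(s_i-M\bar\omega)$. This lowers $\Phi$ by
$$t\beta\sum_i|s_i-M\bar\omega|-O(t^2N^2)-o(N^2).$$
If this sum is of order $N^2$, the free energy stays strictly below (4), and the reduction to one constraint fails.

## 4 Weights in the condensed phase and the large-$\beta$ regime

### 4.1 The condensate is an optimal plan

Let $P^*$ minimize $\sum_eC_eP_e$ among nonnegative matrices with margins $(r,q)$. Almost surely it is unique and supported on a forest.

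**Theorem 2.** *Let $\beta=\beta_N\ge\beta_0$ be any sequence. Let $W$ be drawn from the hard ensemble, or let $W=z$. For every fixed $D$,*
$$\max_{|S|\le DN}\ \sum_{e\in S}|W_e-P^*_e|=o(N^2),\tag8$$
*where $S$ ranges over sets of edges. In particular, the maximum spanning tree of $W$ carries mass $\sum_ir_i+o(N^2)$.*

Thus $W$ agrees with $P^*$ on the support of $P^*$, and no other sparse set carries a macroscopic mass. The proof uses the following proposition, proved in Appendix C. For assignments with exponential costs, it corresponds to Aldous's theorem [2].

**Proposition 1.** *Let $r_i,q_\alpha\in[0,AN]$ be deterministic with equal sums, and let $P^*$ be their optimal plan. Let $X\ge0$ be a random matrix whose margins are at most $AN$. Suppose that $\|X-P^*\|_{\rm m}=o(N^2)$ and that, for some random feasible potentials,*
$$\sum_{i,\alpha}X_{i\alpha}(C_{i\alpha}-u_i-v_\alpha)=o(N^2\epsilon).$$
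*Then $\|X-P^*\|_1=o(N^2)$.*

*Proof of Theorem 2.* Put $K=\ln\ln N$ and $\delta=K^{-1/3}$. By Lemma A1 of Appendix A, whp we can shift the potentials in (1) so that $u_i\le0$ and $v_\alpha\le K\epsilon$, except at fewer than $2\delta N$ nodes.

Set $\hat\lambda_i=-u_i$ and $\hat\mu_\alpha=K\epsilon-v_\alpha$, replacing these by $+\infty$ at exceptional nodes. Define
$$d_e=C_e+\hat\lambda_i+\hat\mu_\alpha,\qquad\mathcal K=\{e:d_e\le K^3\epsilon\},\qquad\mathcal F=\{e:K^3\epsilon<d_e<\infty\}.$$
The edges outside $\mathcal K\cup\mathcal F$ carry mass $O(\delta N^2)=o(N^2)$. On $\mathcal K\cup\mathcal F$ we have $z_e=1/[\beta(d_e-K\epsilon)]$.

*Step 1: the edges in $\mathcal F$ are light.* On $\mathcal F$ we have $z_e\le\zeta N$, with $\zeta=2/(\beta_0K^3)\to0$. By (3),
$$\|(W-z)1_{\mathcal F}\|_{\rm m}=o(N^2),\qquad\max_{|S|\le DN}\sum_{e\in S\cap\mathcal F}W_e=o(N^2).\tag9$$

*Step 2: their margins are those of a fluid.* The function $G$ is a Laplace transform, hence log-convex. Therefore, for all $\theta\ge0$,
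$$1\ge\frac{G(\theta+5K^3\epsilon)}{G(\theta+\epsilon)}\ge\frac{G(5K^3\epsilon)}{G(\epsilon)}\longrightarrow1.\tag{10}$$
The limit holds because $G(0)<\infty$ when $\eta>0$, and $G(h)\sim\rho_0\ln(1/h)$ when $\eta=0$. Put
$$\lambda_i'=(\hat\lambda_i-K^3\epsilon)_+,\qquad\mu_\alpha'=(\hat\mu_\alpha-K^3\epsilon)_+,\qquad g'_{i\alpha}=\beta^{-1}G(\epsilon+\lambda'_i+\mu'_\alpha).$$

For $k=K^2$ and $k=3K^3$, let $X^{(k)}_e=1/[\beta(d_e+k\epsilon)]\le z_e$. By Lemma A2, this matrix is within $O(N^2/\sqrt k)$ of $\beta^{-1}G(\hat\lambda_i+\hat\mu_\alpha+k\epsilon)$ in $\|\cdot\|_{\rm m}$. The latter matrix therefore has total mass $O(N^2)$. By (10), it equals $(1+o(1))g'$ uniformly over entries. Hence, for both values of $k$,
$$\|X^{(k)}-g'\|_{\rm m}=o(N^2).$$

The nonnegative matrix $X^{(K^2)}-X^{(3K^3)}$ thus has total mass $o(N^2)$. On $\mathcal K$ it is at least $\frac13X^{(K^2)}$, so $X^{(K^2)}$ has mass $o(N^2)$ there. On $\mathcal F$ we have $z_e=(1+O(1/K))X_e^{(K^2)}$. Together with (9), this gives
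$$\|W1_{\mathcal F}-g'\|_{\rm m}=o(N^2).$$

*Step 3: the margins of the condensate.* Let $(r',q')$ be the margins of $W1_{\mathcal K}$. Both endpoints of an edge in $\mathcal K$ have vanishing primed multipliers, so (7) holds. By Step 2, (6) holds with total error $o(N^2)$. Lemma 3 gives
$$\|W1_{\mathcal K}-P^*\|_{\rm m}=o(N^2).$$

*Step 4: the condensate is optimal.* Suppose first that $\eta>0$ or $\beta\ge\sqrt{\ln N}$. Edges in $\mathcal K$ cost at most $K^3\epsilon$, so $|\mathcal K|=O(K^{3(1+\eta)}N)$. By (1) and (2),
$$\sum_{\mathcal K}W_{i\alpha}(C_{i\alpha}-u_i-v_\alpha)=\frac1\beta\sum_{\mathcal K}\frac{W_e}{z_e}=O\Big(\frac{K^{3(1+\eta)}N}\beta\Big)=o(N^2\epsilon).$$
Proposition 1 gives $\|W1_{\mathcal K}-P^*\|_1=o(N^2)$.

Otherwise $\eta=0$ and $G(\epsilon)/\beta\to\infty$. Every pair with $r_i,q_\alpha>0$ has $g_{i\alpha}=G(\epsilon)/\beta$, so there are $o(N^2)$ such pairs. One of $r,q$ therefore has $o(N)$ nonzero entries, and $P^*$ has mass $o(N^2)$. By Step 3 so does $W1_{\mathcal K}$, and the same conclusion holds. Passing to subsequences covers every sequence $\beta_N$.

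This conclusion and (9) prove (8). The last assertion follows because some spanning tree contains the support of $P^*$. ∎

### 4.2 Equal strengths

**Corollary 1.** *Let $s_i=M\bar\omega$ and $\sigma_\alpha=N\bar\omega$, with $\bar\omega$ fixed. Let $\beta_c$ be given by (5) if $\eta>0$, and put $\beta_c=\rho_0\ln N/\bar\omega$ if $\eta=0$. The mass share of the maximum spanning tree is $m+o(1)$, where*
$$m=(1-\beta_c/\beta)_+ .$$
*If $M=N$ and $\pi$ is the minimum-cost assignment, then*
$$\frac1N\sum_i\Big|\frac{W_{i\pi(i)}}{N\bar\omega}-m\Big|=o(1).$$

*Proof.* Constant multipliers solve (6)–(7), with $r_i/s_i=q_\alpha/\sigma_\alpha=(1-G(\epsilon)/\beta\bar\omega)_+$. Since $G(\epsilon)\sim\beta_c\bar\omega$, this ratio is $m+o(1)$. For $M=N$, Birkhoff's theorem shows that $P^*$ is a multiple of the permutation matrix of $\pi$. Apply Theorem 2. ∎

For uniform costs, the transition is invisible at fixed $\beta$. It occurs where the multiplier $(\mathrm e^{\beta\bar\omega}-1)^{-1}$ falls to the scale $1/N$ of the cheapest costs. For $M=N$, the condensate is a perfect matching, so about half of the edges of the spanning tree carry a negligible total mass.

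The two ensembles also differ above $\beta_c$. In the hard ensemble, $\sum_i|W_{i\pi(i)}-z_{i\pi(i)}|=o(N^2)$. In the soft ensemble the weights are exponential, and the same sum has mean $(2/\mathrm e)m\bar W+o(N^2)$.

### 4.3 Heterogeneous strengths

For $\eta=0$, the residual strengths are given by *progressive filling*, the construction of max-min fair flows [15]. Start with zero weights and raise them all at unit speed. Freeze an edge as soon as either endpoint reaches its prescribed strength.

**Corollary 2.** *Let $\eta=0$ and $\beta=\rho_0\ln N/\kappa$, with $\kappa>0$ fixed. Up to an $\ell^1$ error $o(N^2)$, the residual strengths are those left unused by progressive filling at time $\kappa$.*

*Proof.* For each node, let $t$ be the smaller of $\kappa$ and the time at which it fills. At time $\kappa$, edge $(i,\alpha)$ has weight $\min(t_i,t_\alpha)$. Set $\lambda_i'=N^{-t_i/\kappa}-1/N$ and $\mu_\alpha'=N^{-t_\alpha/\kappa}-1/N$. These vanish at unfilled nodes, so (7) holds.

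Uniformly for $1/N\le\theta\le2$, we have $G(\theta)=\rho_0\ln(1/\theta)+o(\ln N)$. Hence $g'_{i\alpha}=\min(t_i,t_\alpha)+o(1)$ uniformly, and Lemma 3 applies. ∎

For example, take uniform costs, $M=N$ and $s_i=\sigma_i=2i$. Unfilled nodes have a common load $Ny(t)$, and in the limit $y'=1-y/2$. The unused share of the mass is $(1-y/2)^2=\mathrm e^{-t}$. On the scale $\beta\asymp\ln N$, the order parameter is therefore
$$N^{-1/\beta}+o(1).$$
These strengths produce a smooth crossover, while equal strengths with the same costs produce a threshold.

## 5 Conclusion

The sparse structure of the SOT model is an optimal transport plan. The cost law and the strengths determine, through (6)–(7), how much mass remains in the fluid. The rest is routed at minimum cost, already just above the transition. For equal strengths, the transition occurs at finite coupling when $\eta>0$, and at coupling of order $\ln N$ when $\eta=0$.

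We have not obtained rates of convergence in Theorem 2 or resolved the critical window. Correlated costs, exponents $\eta<0$, and exponents depending on $N$ are not covered.

## Appendix A Estimates on the random costs

**Lemma A1.** *Let $\delta<1$ and $K\epsilon\to0$, and let $\delta^2K^{1+\eta}$ exceed a sufficiently large constant. Whp, every feasible pair of potentials has a shift such that:*

- *some $u_i$ equals zero;*
- *fewer than $\delta N$ rows have $u_i>0$;*
- *fewer than $\delta N$ columns have $v_\alpha>K\epsilon$.*

*Proof.* Shift the $\lceil\delta N\rceil$-th largest $u_i$ to zero. If the last assertion fails, there is a block with both sides at least $\delta N$ in which all costs exceed $K\epsilon$. Such a block exists with probability at most
$$2^{N+M}\exp\big(-\delta^2N^2\,\mathbb P(C\le K\epsilon)\big).$$
This tends to zero, since $\mathbb P(C\le K\epsilon)\sim\rho_0K^{1+\eta}/[(1+\eta)N]$. ∎

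**Lemma A2.** *For $h>0$, write $\theta_{i\alpha}=h+\lambda_i+\mu_\alpha$. With suprema over all $\lambda,\mu\ge0$,*
$$\mathbb E\sup\big\|(C_e+\theta_e)^{-1}-G(\theta_e)\big\|_{\rm m}=O(N^{3/2}h^{-1/2}),$$
$$\mathbb E\sup\Big|\sum_e[\ln(C_e+\theta_e)-\Lambda(\theta_e)]\Big|=O(N^{3/2}h^{-1}).$$
*Infinite multipliers are allowed in the first bound.*

*Proof.* Put $Y_e(t)=\mathrm e^{-tC_e}-\mathbb E\mathrm e^{-tC_e}$. Its standard deviation $\omega(t)$ is at most $t$. It is also $O(t^{-1/2})$, because $\mathbb P(C\le x)=O(x)$. Symmetrization and the sub-Gaussian maximal inequality over $2^{N+M}$ sign choices give
$$\mathbb E\sup_{|a_i|,|b_\alpha|\le1}\sum_{i,\alpha}a_ib_\alpha Y_{i\alpha}(t)=O(N^{3/2}\omega(t)).$$
The two differences in the statement equal
$$\int_0^\infty \mathrm e^{-t\theta_e}Y_e(t)\,dt\qquad\text{and}\qquad-\int_0^\infty \mathrm e^{-t\theta_e}Y_e(t)\,\frac{dt}t.$$
Since $\mathrm e^{-t\theta_e}=\mathrm e^{-th}\mathrm e^{-t\lambda_i}\mathrm e^{-t\mu_\alpha}$, the multipliers can be absorbed into $a_i$ and $b_\alpha$. Integrate in $t$. ∎

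## Appendix B Derivation of the free energy

The potentials in (1) are a stationary point, hence a minimizer, of the convex function
$$H(u,v)=-\beta\sum_is_iu_i-\beta\sum_\alpha\sigma_\alpha v_\alpha-\sum_{i,\alpha}\ln(C_{i\alpha}-u_i-v_\alpha).$$
In the notation of Lemma 1,
$$\ln Z=\min H-NM\ln\beta+\ln f_1(b).$$

We first bound the potentials. Each row and each column contains an entry $z_e\ge A^{-2}$, and there $u_i+v_\alpha\ge-A^2/\beta$. Use
$$u_i+v_\alpha=(u_i+v_{\alpha'})+(u_{i'}+v_\alpha)-(u_{i'}+v_{\alpha'})$$
to obtain $-1-2A^2/\beta\le u_i+v_\alpha\le1$ on every edge. In particular, all $z_e$ exceed some constant $c>0$.

Next, $\ln f_1(b)=O(N\ln N)$, an estimate of the kind obtained in [7]. Indeed, conditioning on the weights outside a spanning tree gives $\sup f_1\le c^{-n}$. The soft margins lie in $[0,2\bar W]^n$ with probability at least $\frac12$. Fradelizi's inequality therefore gives $f_1(b)\ge\frac12(2\mathrm e\bar W)^{-n}$.

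It remains to compare $H$ and $\Phi$. Put $h=N^{-1/4}$. Evaluate $H$ at $u=-\lambda-\epsilon-h$, $v=-\mu$, where $(\lambda,\mu)$ minimizes $\Phi$. Lemma A2 and the monotonicity of $\Lambda$ give $\min H\le\min\Phi+o(N^2)$.

Conversely, shift the minimizer of $H$ by Lemma A1, with $K=\ln\ln N$ and $\delta=K^{-1/3}$. Some $u_i$ is zero, so all potentials are bounded. Put $\lambda_i=(-u_i)_+$ and $\mu_\alpha=(K\epsilon-v_\alpha)_+$. Replacing $(-u,-v)$ by $(\lambda+\epsilon+h,\mu)$ can only increase the logarithms. It changes the linear part by $O((\delta+K\epsilon+h)N^2)$. By Lemma A2,
$$\min H\ge\Phi(\lambda+h,\mu)-o(N^2)\ge\min\Phi-o(N^2).$$

For equal strengths, convexity and symmetry allow constant multipliers. Letting $\epsilon\to0$ gives (4). ∎

## Appendix C Stability of the optimal plan

We prove Proposition 1. Rescale by $\xi=C/\epsilon$ and $x=X/N$, and divide potentials by $\epsilon$ and margins by $N$. The density of $\xi_e$ is $O(1/N)$ on bounded intervals. It is at least a constant times $1/N$ on compact subsets of $(0,\infty)$.

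Perturb the margins deterministically, by $o(1)$ in total, so that they are positive and no nontrivial partial sum of row margins equals one of column margins. Increase $A$ by one. The optimal plan $x^*$ for these margins is almost surely unique, and its support is a spanning tree $T$. It suffices to prove $\|x-x^*\|_1=o(N)$. By linear programming duality, $P^*/N$ satisfies the same hypotheses as $x$, so the triangle inequality then finishes the proof.

Let $(u^*,v^*)$ solve $u_i^*+v_\alpha^*=\xi_{i\alpha}$ on $T$. Define the nonnegative reduced costs
$$a_e=\xi_e-u_i-v_\alpha,\qquad a_e^*=\xi_e-u^*_i-v^*_\alpha .$$
By hypothesis, $\sum x_ea_e=o(N)$ and $\|x-x^*\|_{\rm m}=o(N)$.

A feasible tree is optimal exactly when its reduced costs are nonnegative. Therefore, given $(T,\xi_T)$, the other costs are independent, each conditioned only on $a_e^*\ge0$. This observation is from Dyer, Frieze and McDiarmid [16]. For $e\notin T$ and $0<t\le1$, it gives
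$$\mathbb P(a_e^*\le t\mid T,\xi_T)=O(t/N)\tag{11}$$
whenever $u_i^*+v_\alpha^*$ is bounded above. A lower bound of the same order holds when that sum lies in a fixed compact subset of $(0,\infty)$.

### C.1 Little mass lies outside the tree

Fix $\delta$, choose a constant $K$ as in Lemma A1, and shift both pairs of potentials accordingly. Call a row *controlled* if $u_i,u_i^*\in[-K-1,0]$.

The other rows carry $x$-mass $O(\delta N)+o(N)$. Indeed, fewer than $2\delta N$ rows have a positive potential. If $u_i<-K-1$, then $a_{i\alpha}>1$ outside the exceptional columns, so these rows carry at most $A\delta N+o(N)$. The same argument for $x^*$, and the closeness of the margins, handles $u_i^*<-K-1$.

Let $\psi$ be the projection onto $[-K-2,K+2]$, and put
$$h_{i\alpha}=\psi(u_i-u_i^*)-\psi(v^*_\alpha-v_\alpha).$$
The two arguments differ by $a_e^*-a_e$. Hence $h_e\ge-a_e$ everywhere, and $h_e\le0$ on $T$. On controlled rows, $h_e\ge\min(1,a_e^*)-a_e$. It follows that
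$$\sum_{\text{controlled rows}}x_e\min(1,a_e^*)\le\sum_ex_e(h_e+a_e)\le(K+2)\|x-x^*\|_{\rm m}+\sum_ex_ea_e=o(N).$$

By (11), the expected number of non-tree edges with $u_i^*+v_\alpha^*\le K$ and $a_e^*\le t$ is $O_K(tN)$. Each carries mass at most $A$. The mass of $x$ outside $T$ is therefore
$$O(\delta N)+O_K(tN)+o(N)/t.$$
Letting $N\to\infty$, then $t\to0$, then $\delta\to0$, shows that it is $o(N)$.

### C.2 Mass cannot be moved along many long paths

Call a directed path in $T$ *$\tau$-free* if every edge that it crosses from a column to a row has $x_e^*\ge\tau$. Let $\nu_L$ be the maximum number of node-disjoint $\tau$-free paths with $L$ edges. We claim that, for fixed $\tau,\gamma>0$,
$$\lim_{L\to\infty}\limsup_{N\to\infty}\mathbb P(\nu_L\ge\gamma N/L)=0.\tag{12}$$
The argument follows the idea of Imry and Ma [17]: many such paths would make the optimum too sensitive to noise. The constants below do not depend on $L$ or $N$.

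*Selecting paths.* Apply Lemma A1 to $(u^*,v^*)$ with $\delta=\gamma/16$ and a constant $K$. Choose $c_0>0$ so that whp at most $\gamma N/4$ edges have $\xi_e<c_0$. Given $\lceil\gamma N/L\rceil$ disjoint paths, at most $\gamma N/4$ of their edges meet exceptional nodes. So at least half of their edges satisfy $\xi_e\in[c_0,K]$ and $u_i^*\in[-K,0]$.

Divide $[-K,0]$ into $Q$ intervals of length at most $c_0/2$. Choose the interval that contains $u_i^*$ for the most of these edges, and call the corresponding edges *marked*. At least $\gamma N/(4QL)$ paths then have at least $3\ell$ marked edges each, where $\ell=\lfloor L/(12Q)\rfloor$.

Let $\mathcal B$ be the event that such a family of paths and marks exists. It is determined by $(T,\xi_T)$, and $\mathbb P(\nu_L\ge\gamma N/L)\le\mathbb P(\mathcal B)+o(1)$. For any marked edges $(i,\alpha)$ and $(i',\alpha')$,
$$u_i^*+v^*_{\alpha'}=\xi_{i'\alpha'}+u_i^*-u^*_{i'}\in[c_0/2,\,K+c_0/2].\tag{13}$$

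*An upper bound on the gain from noise.* Take independent uniform signs $\varsigma_e$, and put $\xi_e'=\xi_e+L^{-1}\varsigma_e1_{\{\xi_e\le K\}}$. Let $V$ denote the optimal cost, and define
$$\Gamma=\sum_e\xi'_ex_e^*-V(\xi')\ge0 .$$
Then $\mathbb E\Gamma=\mathbb EV(\xi)-\mathbb EV(\xi')$.

As a function $\phi$ of one cost, $V$ is concave with slopes in $[0,A]$. Consequently
$$\int_{\mathbb R}\Big[\phi(t)-\tfrac12\phi(t+L^{-1})-\tfrac12\phi(t-L^{-1})\Big]dt\le\frac A{2L^2},$$
and the integrand is nonnegative. Perturb the $NM$ costs one at a time, using the density bound $O(1/N)$ on $[0,K]$. This yields
$$\mathbb E\Gamma=O(N/L^2).\tag{14}$$

*A lower bound on $\mathcal B$.* Condition on $(T,\xi_T)$ in $\mathcal B$. Cut each selected path into three consecutive parts, each with at least $\ell$ marked edges. Pushing mass along a path increases its row-to-column edges and decreases the others. Each edge thus contributes $\pm\varsigma_e1_{\{\xi_e\le K\}}$ to the noise, in units of $1/L$.

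Call a path *good* if two conditions hold:

- the contributions of its middle part sum to at most $-5\sqrt L$;
- in each outer part, all partial sums counted from the middle have absolute value at most $2\sqrt L$.

By the central limit theorem and Kolmogorov's inequality, this has probability bounded below for large $L$, independently for different paths. Whp we can therefore keep $p=\lfloor c_1N/L\rfloor$ good paths, for some $c_1>0$. On a good path, any passage from the first part to the last has total contribution at most $-\sqrt L$.

Let $B$ be a constant, and take $L\ge B$. Draw an arc from one good path to another if some non-tree edge with $a_e^*\le B/L$ joins a marked row in the last part of the first path to a marked column in the first part of the second. Here a node is marked if it lies on a marked edge.

Each ordered pair of paths has at least $\ell^2/4-1$ candidate edges, and these candidate sets are disjoint. By (13) and the lower bound following (11), arcs appear independently with probability at least $c_2B/p$. Choose $B$ large and put $k=\lfloor p/8\rfloor$. A union bound over at most $4^p$ pairs shows that whp there is an arc from every set of $k$ paths to every disjoint set of $k$ paths.

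Such a digraph has a cycle of length at least $p/2$, by the depth-first search argument of [18]. Stop the search when the finished and unvisited sets have equal size. No arc goes from the former to the latter, so both have fewer than $k$ elements. The stack is then a directed path with more than $p-2k$ vertices. An arc from its last $k$ vertices to its first $k$ closes the required cycle.

This gives a cycle in the bipartite graph, along which we can push mass $\tau$. Under $\xi$, the change in cost is $\tau$ times the sum of the reduced costs of the connecting edges. Under $\xi'$, each path and its outgoing connection therefore change the cost by at most $\tau(B+1-\sqrt L)/L$. For large $L$, we conclude that $\Gamma\ge c_3NL^{-3/2}$ whp on $\mathcal B$.

Comparison with (14) gives $\limsup_N\mathbb P(\mathcal B)=O(L^{-1/2})$, which proves (12).

### C.3 Flows on the tree

Put $f=(x-x^*)1_T$, viewed as a flow from rows to columns. Then $|f_e|\le A$. By C.1, its total absolute divergence is $\mathcal E=\|f\|_{\rm m}=o(N)$.

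Root $T$, and define the height of a node as its largest distance to a descendant. The flow through an edge is bounded by the total absolute divergence below it. Nodes of equal height have disjoint subtrees. Deleting all non-root nodes of height less than $L^2$ therefore removes edges of total absolute flow at most $L^2\mathcal E$.

The remaining tree has at most $(N+M)/L^2$ non-root leaves. Its edges split into at most twice that many descending chains, whose inner nodes each have one remaining child. Cover the inner nodes of each chain, as far as possible, by disjoint paths with $L$ edges. The number of edges not covered is at most
$$(N+M)\Big(\frac1L+\frac{2(L+1)}{L^2}\Big).$$

Along one of these paths, the downward flow varies by at most the absolute divergence at its nodes and in their deleted subtrees. These sets are disjoint for different paths. So at most $\mathcal E/\tau$ paths have variation greater than $\tau$.

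Every other path either has $|f_e|\le2\tau$ throughout, or carries at least $\tau$ in one direction throughout. In the second case it is $\tau$-free in that direction, since $f_e\le-\tau$ implies $x^*_e\ge\tau$. Altogether,
$$\|f\|_1\le L^2\mathcal E+A(N+M)\Big(\frac1L+\frac{2(L+1)}{L^2}\Big)+AL\Big(\frac{\mathcal E}\tau+\nu_L\Big)+2\tau(N+M).$$
Let $N\to\infty$, then $L\to\infty$ using (12), and finally $\tau\to0$. We obtain $\|f\|_1=o(N)$, which together with C.1 proves Proposition 1. ∎

## References

1. M. Mézard, G. Parisi, Replicas and optimization, *J. Physique Lett.* 46 (1985).
2. D. Aldous, The ζ(2) limit in the random assignment problem, *Random Struct. Algorithms* 18 (2001).
3. N. Enriquez, M. Liu, L. Ménard, V. Perchet, Optimal unimodular matching, arXiv:2407.03141.
4. J. Shkrob, Free energy of the bipartite random assignment problem, arXiv:2611.30801.
5. L. Buffa et al., Maximum entropy modeling of optimal transport (2025); Ref. 16 of [6].
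6. R. Piombo, L. Buffa, D. Mazzilli, A. Patelli, Statistical mechanics of the Sub-Optimal Transport, arXiv:2602.04308.
7. A. Barvinok, Asymptotic estimates for the number of contingency tables, integer flows, and volumes of transportation polytopes, *Int. Math. Res. Not.* (2009).
8. A. Barvinok, J. A. Hartigan, Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes, *Adv. Appl. Math.* 45 (2010).
9. H. Lyu, S. Mukherjee, Large random matrices with given margins, arXiv:2407.14942.
10. T. H. Berlin, M. Kac, The spherical model of a ferromagnet, *Phys. Rev.* 86 (1952).
11. G. Bianconi, A.-L. Barabási, Bose–Einstein condensation in complex networks, *Phys. Rev. Lett.* 86 (2001).
12. S. Dittmer, H. Lyu, I. Pak, Phase transition in random contingency tables with non-uniform margins, arXiv:1903.08743.
13. Q. Zhang, D. Garlaschelli, Ensemble nonequivalence and Bose–Einstein condensation in weighted networks, arXiv:2012.09998.
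14. M. Fradelizi, Sections of convex bodies through their centroid, *Arch. Math.* 69 (1997).
15. D. Bertsekas, R. Gallager, *Data Networks*, 2nd ed., Prentice Hall (1992).
16. M. Dyer, A. Frieze, C. McDiarmid, On linear programs with random costs, *Math. Programming* 35 (1986).
17. Y. Imry, S.-K. Ma, Random-field instability of the ordered state of continuous symmetry, *Phys. Rev. Lett.* 35 (1975).
18. I. Ben-Eliezer, M. Krivelevich, B. Sudakov, The size Ramsey number of a directed path, *J. Combin. Theory B* 102 (2012).
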